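\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\st}{{\vdash}}
\newcommand{\en}{{\dashv}}
\newcommand{\pad}{{\diamond}}

\title{The undecidability of joint embedding for permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ru\v{s}kuc asked whether one can decide if a permutation class given by finitely many forbidden permutations is atomic, that is, has the joint embedding property. Braunfeld proved undecidability for structures with three linear orders. We prove it for two, which answers the question. The problem is $\Pi_1$-complete already for subclasses of $\Av(4321)$, and also when all but one of the forbidden permutations are fixed in advance.
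\end{abstract}

\section{Introduction}

In a 2005 talk \cite{Rus}, Ru\v{s}kuc asked whether one can tell from a finite list of forbidden permutations if the class they define is \emph{atomic}, meaning that it is not the union of two of its proper subclasses. Atomic classes are the pieces into which one hopes to break a general class. For instance, every well-quasi-ordered class is a finite union of them. We will work with the following equivalent of atomicity; see \cite{Vat} for both facts.

\begin{definition}
Two members of a class are \emph{compatible} if some member of the class contains both. The class has the \emph{joint embedding property (JEP)} if every two of its members are compatible.
\end{definition}

\begin{question}[Ru\v{s}kuc]\label{q:main}
Is the JEP decidable for finitely based permutation classes?
\end{question}

Algorithms are known for monotone grid classes \cite{Wat}, and for the stronger property of being a natural class \cite{Mur}. Away from permutations, the JEP is decidable for subword-closed languages \cite{AL} and for hereditary classes of cographs \cite{Car}. On the negative side, Braunfeld \cite{Br19} proved undecidability for hereditary graph classes, and Bodirsky, Rydval and Schrottenloher \cite{BRS} did so for classes defined by universal Horn sentences.

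A permutation is a finite set with two linear orders, and the closest result to Question~\ref{q:main} is Braunfeld's theorem \cite{Br21} that the JEP is undecidable for structures with $n\ge3$ linear orders. The third order serves there to keep the joint embedding from creating gadgets by accident. We answer Question~\ref{q:main} negatively, in two forms.

\begin{theorem}\label{thm:4321}
There is no algorithm deciding whether a finitely based permutation class has the JEP. The problem is $\Pi_1$-complete even for finitely based subclasses of $\Av(4321)$.
\end{theorem}

\begin{theorem}\label{thm:one}
There is a finitely based permutation class $\KK$ such that the set of permutations $\beta$ for which $\KK\cap\Av(\beta)$ has the JEP is $\Pi_1$-complete. In particular, the JEP is undecidable for classes with at most $k$ basis elements, for some absolute constant $k$.
\end{theorem}

Theorem~\ref{thm:4321} gives undecidability inside $\Av(\sigma)$ for every $\sigma$ of length at least $10$ (Corollary~\ref{cor:sigma}). In both reductions, the classes without the JEP contain infinitely many pairwise incompatible members, so they are not even finite unions of atomic classes.

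We reduce from a form of Post's correspondence problem. In \cite{Br21}, a joint embedding has to lay a tiling over a grid, which requires interleaving the two factors finely. Here, as in \cite{BRS}, a finite word witnesses the \emph{failure} of the JEP, and when no such word exists a very coarse interleaving will do. The proof of Theorem~\ref{thm:4321} has three steps.
\begin{enumerate}
\item Encode each solution of the correspondence problem as a gridded permutation, and choose constraints that make solutions of different lengths incompatible.
\item Show that if there is no solution, then every gridded permutation obeying the constraints can be cut at a harmless place. Two of them are then jointly embedded by interleaving four pieces.
\item Replace the grid lines by a rigid pattern, without creating $4321$.
\end{enumerate}
Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} by an independent construction, in which the joint embedding inflates one point of the first factor by the second.

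Our relation of holding is a variant of capture from \cite{Br21}. Passing information along a staircase by nested pairs of points is an idea from the NP-hardness proofs for pattern matching of Jel\'inek and Kyn\v{c}l \cite{JK} and of Jel\'inek, Opler and Pek\'arek \cite{JOP}. Oscillations and simple permutations also serve as markers in the hardness proof of Bodirsky and Elsheikh \cite{BE}.

\section{Background}

\subsection{The correspondence problem}

We use the following theorem of Post \cite{Post}, obtained by applying his construction to a universal Turing machine. There are a finite alphabet $\Delta$, a finite set of rewriting rules $l\to r$ with $l,r\in\Delta^+$, and a word $e\in\Delta^+$, such that the set of $u\in\Delta^+$ that can be rewritten to $e$ is $\Sigma_1$-complete. The next lemma is the usual passage to the correspondence problem, in the form we need.

\begin{lemma}\label{lem:pcp}
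There are disjoint finite alphabets $\Sigma,\Gamma$ and morphisms $g,h\colon\Sigma^*\to\Gamma^*$, sending no letter to the empty word, such that
\[
W=\{w\in\Gamma^+ : w\,g(z)=h(z)\text{ for some }z\in\Sigma^*\}
\]
is $\Sigma_1$-complete. For each $w\in W$ there are arbitrarily long such $z$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Delta\cup\{\#\}$. Let $\Sigma$ have a letter $\bar a$ for each $a\in\Gamma$, with $g(\bar a)=h(\bar a)=a$; a letter for each rule $l\to r$, sent to $l$ by $h$ and to $r$ by $g$; and a letter $\star$, with $h(\star)=\#e\#$ and $g(\star)=\#$.

Let $u\in\Delta^+$. If $u\#g(z)=h(z)$, then counting the symbols $\#$ shows that $\star$ occurs in $z$. So $z$ begins with $z_0\bar\#z_1\bar\#\cdots\bar\#z_k\star$, where no $z_j$ contains $\bar\#$ or $\star$. Comparing the two sides gives
\[
u=h(z_0),\qquad g(z_j)=h(z_{j+1})\quad(j<k),\qquad g(z_k)=e.
\]
Each $h(z_j)$ can be rewritten to $g(z_j)$, so $u$ can be rewritten to $e$. Conversely, a derivation of $e$ from $u$ supplies words $z_j$ satisfying these equations, and then $z=z_0\bar\#\cdots\bar\#z_k\star$ satisfies $u\#g(z)=h(z)$. Thus the recursively enumerable set $W$ is $\Sigma_1$-complete. Finally, appending a letter $\bar a$ to $z$ preserves the equation.
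\end{proof}

We fix these data, and call $z$ a \emph{solution for $w$} if $w\,g(z)=h(z)$.

\subsection{Permutations and forbidden configurations}

The orders of a permutation are $<_1$, drawn from left to right, and $<_2$, drawn from bottom to top. An \emph{inversion} is a pair of points on which they disagree; it has a \emph{top} point and a \emph{bottom} point. The direct sum $A\oplus B$ places $A$ before $B$ in both orders. A permutation is sum-indecomposable exactly when its graph of inversions is connected. An \emph{interval} is a set of points such that no other point lies between two of them in either order. A permutation is \emph{simple} if its only nonempty intervals are the singletons and the whole set. To \emph{inflate} a point by $B$ is to replace it by an interval isomorphic to $B$.

Each of our constraints will forbid configurations with a bounded number of points. We will use auxiliary relations defined by the existence of boundedly many witnesses. Such relations persist in larger permutations, and they will occur in the constraints only as hypotheses. Hence the constraints define a finitely based class, whose basis can be computed by inspecting all permutations up to the bound.

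As observed in \cite{Br21}, the JEP is a $\Pi_1$ property of the basis, since compatible $A$ and $B$ lie in a common member with at most $|A|+|B|$ points. So only hardness has to be proved.

\section{The canonical models}

From here to the end of Section~\ref{sec:red}, we fix a word $w\in\Gamma^+$.

\subsection{Preliminary definitions}

We begin with the textbook padding of a correspondence problem. Take new symbols $\st,\en,\pad$, and let $\Sigma'=\Sigma\cup\{\st,\en\}$. For a word $x=b_1\cdots b_n$, write $x^\pad=b_1\pad\cdots b_n\pad$ and ${}^\pad x=\pad b_1\cdots\pad b_n$. Define morphisms $g_1,g_2$ on $\Sigma'$ by
\[
\begin{array}{c|ccc}
 & \st & s\in\Sigma & \en\\ \hline
g_1 & \st\pad w^\pad & g(s)^\pad & \en\\
g_2 & \st & {}^\pad h(s) & \pad\en
\end{array}
\]
For $z\in\Sigma^*$ we then have
\begin{equation}\label{eq:pad}
g_1(\st z\en)=g_2(\st z\en)\iff z\text{ is a solution for }w.
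\end{equation}
All the words $g_i(s)$ are nonempty. The word $g_1(s)$ ends in $\pad$ whenever $s\ne\en$, while $g_2(s)$ never does.

A \emph{staircase} is a permutation drawn in a $3\times3$ grid, with all its points in the five cells
\[
\begin{array}{|c|c|c|}
\hline
 & & U_3\\ \hline
 & U_2 & T_2\\ \hline
U_1 & T_1 & \\ \hline
\end{array}
\]
such that each $U_j$ avoids $321$ and each $T_j$ is increasing. Columns are numbered from the left and rows from the bottom. A staircase is specified by giving the $<_1$-order in each column and the $<_2$-order in each row. Embeddings of staircases must preserve cells. The points of $U_1$ are called \emph{nodes}.

Choose $N$ greater than every $|g_1(s)|+|g_2(s)|$, and large enough that we can assign to the letters $s\in\Sigma'$ distinct sum-indecomposable $321$-avoiding permutations $\kappa_s$ of length $N$. An \emph{$s$-block} is a copy of $\kappa_s$ in $U_3$. Its points bound $N-1$ consecutive open $<_1$-intervals. The first $|g_1(s)|$ of these are its \emph{$1$-slots}, and the next $|g_2(s)|$ are its \emph{$2$-slots}.

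A slot \emph{holds} a node $x$ if there are two-element sets $P\subseteq T_2$, $Q\subseteq U_2$ and $P'\subseteq T_1$ such that
\begin{itemize}
\item $P$ lies in the slot with respect to $<_1$;
\item $Q$ lies $<_2$-between the points of $P$;
\item $P'$ lies $<_1$-between the points of $Q$;
\item $x$ lies $<_2$-between the points of $P'$.
\end{itemize}

An \emph{$s$-tile} is a triple $(s,\bar x^1,\bar x^2)$, where $\bar x^i$ is a sequence of $|g_i(s)|$ nodes, for which there is an $s$-block whose $j$th $i$-slot holds $x^i_j$ for all $i$ and $j$. We call $s$ the \emph{type} of the tile and $\bar x^i$ its \emph{side $i$}. This side \emph{gives} $x^i_j$ the $j$th letter of $g_i(s)$. The block is only a witness, and is not part of the tile.

A node is \emph{matched} if it lies on side $1$ of some tile and on side $2$ of some tile. A \emph{bond} is a pair $(x,y)$ of matched nodes such that $y$ comes directly after $x$ in a side of some tile.

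A \emph{start node} is the first node of side $1$ of a $\st$-tile. An \emph{end node} is the last node of side $1$ of a $\en$-tile. A node is \emph{early} if it is a start node or the top of an inversion in $U_1$. It is \emph{late} if it is an end node or the bottom of an inversion in $U_1$.

\subsection{The canonical models}\label{sub:canon}

Let $z$ be a solution for $w$. Write $\st z\en=s_1\cdots s_q$, and let $k$ be the length of the common word in \eqref{eq:pad}. We define a staircase $D_z$.

Let $U_1$ be an increasing sequence $x_1,\dots,x_k$, and let $U_3=\kappa_{s_1}\oplus\dots\oplus\kappa_{s_q}$. The $\kappa_s$ are distinct, sum-indecomposable and of equal length, so the only blocks are these summands. For each $i$, list their $i$-slots from left to right as $S^i_1,\dots,S^i_k$. Fill the other cells as follows.
\begin{enumerate}
\item The increasing cell $T_2$ consists of a pair $P^i_j$ inside each slot $S^i_j$.
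\item The cell $U_2$ consists of a pair $Q^i_j$ lying $<_2$-between the points of each $P^i_j$.
\item The increasing cell $T_1$ consists of successive pairs $P'_1,\dots,P'_k$, where $x_j$ is the only node $<_2$-between the points of $P'_j$.
\item From left to right, column $2$ consists of $k$ groups. The $j$th group is: the lower point of $Q^1_j$, the lower point of $Q^2_j$, the pair $P'_j$, the upper point of $Q^1_j$, the upper point of $Q^2_j$.
\end{enumerate}
For each $i$, the set $\bigcup_jQ^i_j$ is increasing. So $U_2$ avoids $321$, and $D_z$ is a staircase.

Starting from $S^i_j$, the only possible choices in the definition of holding are $P^i_j$, $Q^i_j$, $P'_j$ and $x_j$. Thus $D_z$ has exactly $q$ tiles, of types $s_1,\dots,s_q$. Their sides $i$ divide $x_1,\dots,x_k$ into runs according to the factorization $g_i(s_1)\cdots g_i(s_q)$.

\subsection{Picturing joint embedding}

All the witnesses for a tile are located using the rows and the last two columns. If we put one staircase before another in each of these five orders, their tiles will not interact. The remaining order, the $<_1$-order of the nodes, is where we force the two factors to meet. We will require all start nodes to lie left of all end nodes, so each factor must be opened somewhere between its start nodes and its end nodes. We will also forbid opening a bond. A canonical model is bonded from start to end, and so cannot be opened at all.

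\section{Constraints}

Let $\DD_w$ be the class of staircases satisfying the following constraints.
\begin{enumerate}
\item\label{c:run} Each side of a tile lists, in increasing order, nodes that are consecutive among all nodes in $<_2$.
\item\label{c:order} Of any two distinct tiles, one \emph{precedes} the other: for both $i$, its side $i$ lies strictly $<_2$-below side $i$ of the other.
\item\label{c:letter} A letter given to a node by side $1$ of a tile equals any letter given to it by side $2$ of a tile.
\item\label{c:ends} The two sides of a $\st$-tile have the same first node. The two sides of a $\en$-tile have the same last node.
\item\label{c:early} Every early node is strictly $<_1$-less than every late node.
\item\label{c:bond} If $(x,y)$ is a bond, then $y$ is the immediate $<_1$-successor of $x$ among the nodes.
\end{enumerate}
Each constraint forbids finitely many staircases, which can be computed from $w$.

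\begin{lemma}\label{lem:canon}
If $z$ is a solution for $w$, then $D_z\in\DD_w$, and every pair $(x_j,x_{j+1})$ of successive nodes of $D_z$ is a bond.
\end{lemma}

\begin{proof}
Constraints \ref{c:run}--\ref{c:ends} follow from \eqref{eq:pad} and the description of the tiles in Section~\ref{sub:canon}. The nodes are increasing, $x_1$ is the only early node, and $x_k\neq x_1$ is the only late node. This gives Constraints \ref{c:early} and \ref{c:bond}.

Every node is matched. If $j<k$ and $(x_j,x_{j+1})$ is not a bond, then $x_j$ is the last node of side $1$ of a tile not of type $\en$, and also the last node of side $2$ of a tile. The former gives it the letter $\pad$ and the latter does not, contradicting Constraint~\ref{c:letter}.
\end{proof}

\section{Cuts}

\begin{definition}
A \emph{cut} of a staircase is a partition of its nodes into possibly empty sets $L<_1R$ such that all early nodes are in $L$, all late nodes are in $R$, and there is no bond $(x,y)$ with $x\in L$ and $y\in R$.
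\end{definition}

Both parts of a cut are increasing, since every inversion among the nodes has its top in $L$ and its bottom in $R$.

\begin{lemma}\label{lem:cut}
If some $A\in\DD_w$ has no cut, then $w\in W$.
\end{lemma}

\begin{proof}
There must be both early and late nodes, or else a cut with $L$ or $R$ empty would exist. Let $x_0$ be the rightmost early node and $x_k$ the leftmost late node. By Constraint~\ref{c:early}, $x_0<_1x_k$. Let $X=\{x_0,x_1,\dots,x_k\}$ consist of all nodes from $x_0$ to $x_k$, listed in the order $<_1$. By Constraint~\ref{c:bond}, we could cut between $x_{j-1}$ and $x_j$ unless they form a bond. So all these pairs are bonds. Hence every node of $X$ is matched, and by Constraint~\ref{c:run} the nodes of $X$ are increasing and consecutive in $<_2$.

We claim that $x_0$ is a start node. Otherwise it is the top of an inversion whose bottom $y$ is late. Then $x_k\le_1y$ and $y<_2x_0<_2x_k$, so $x_k$ and $y$ form an inversion with top $x_k$. This makes $x_k$ both early and late, contradicting Constraint~\ref{c:early}. Symmetrically, $x_k$ is an end node. By Constraint~\ref{c:ends}, there are a $\st$-tile $\tau$ whose sides both begin at $x_0$, and a $\en$-tile $\tau'$ whose sides both end at $x_k$.

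Let $\TT$ be the set of tiles with a node in $X$. By Constraint~\ref{c:order}, it is linearly ordered by precedence. A tile preceding $\tau$ has all its nodes below $x_0$, and a tile following $\tau'$ has all its nodes above $x_k$. So $\tau$ is the first member of $\TT$, $\tau'$ is the last, and every member of $\TT$ has all its nodes in $X$. Since the nodes of $X$ are matched, for each $i$ the sides $i$ of the members of $\TT$, taken in order, partition $X$ into successive runs.

A second $\st$-tile in $\TT$ would give an early node to the right of $x_0$, and a second $\en$-tile would give a late node to the left of $x_k$. So the types of the members of $\TT$ spell $\st z\en$ for some $z\in\Sigma^*$. Constraint~\ref{c:letter} gives $g_1(\st z\en)=g_2(\st z\en)$, and $w\in W$ by \eqref{eq:pad}.
\end{proof}

\section{Reductions}\label{sec:red}

\subsection{Reductions with staircases}

\begin{lemma}\label{lem:fail}
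If $w\in W$, then $\DD_w$ has infinitely many pairwise incompatible members.
\end{lemma}

\begin{proof}
There are arbitrarily long solutions, so it suffices to show that compatible canonical models have the same number of nodes. Suppose $E\in\DD_w$ contains $D_z$ and $D_{z'}$, with nodes $x_1,\dots,x_k$ and $x'_1,\dots,x'_{k'}$. Their tiles and bonds are tiles and bonds of $E$. By Lemma~\ref{lem:canon} and Constraint~\ref{c:bond}, each of the two lists is $<_1$-consecutive among the nodes of $E$. By Constraint~\ref{c:early}, both $x_1$ and $x'_1$ lie left of both $x_k$ and $x'_{k'}$.

Say $x_1\le_1x'_1$. Then $x'_1=x_j$ for some $j$, so the $\st$-tile of $D_{z'}$ shares a node on side $1$ with a tile of $D_z$. By Constraint~\ref{c:order} these are the same tile. The only $\st$-tile of $D_z$ begins at $x_1$, so $x'_1=x_1$. The same argument with $\en$-tiles gives $x'_{k'}=x_k$. Hence $k=k'$.
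\end{proof}

\begin{lemma}\label{lem:join}
If $w\notin W$, then $\DD_w$ has the JEP.
\end{lemma}

\begin{proof}
Let $A,B\in\DD_w$. By Lemma~\ref{lem:cut} they have cuts $(L_A,R_A)$ and $(L_B,R_B)$. Define $C$ on the disjoint union of $A$ and $B$, keeping the cells and orders of each factor. In all three rows, and in columns $2$ and $3$, put the points of $A$ before those of $B$. In column $1$, put
\[
L_A<_1L_B<_1R_A<_1R_B.
\]
Each cell of $C$ other than $U_1$ is the direct sum of the corresponding cells of $A$ and $B$. The cell $U_1$ is the union of the increasing sets $L=L_A\cup L_B$ and $R=R_A\cup R_B$. So $C$ is a staircase containing $A$ and $B$.

Blocks are sum-indecomposable, so each block of $C$ lies in one factor. In the rows and in columns $2$ and $3$, a point lying between two points of one factor belongs to that factor. It follows that the sets $P,Q,P'$ and the node $x$ in the definition of holding all lie in the same factor as the block. Thus the tiles of $C$ are those of $A$ together with those of $B$, and the same is true of bonds, start nodes and end nodes.

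Constraints \ref{c:run}--\ref{c:ends} hold because they hold in each factor and the nodes of $A$ are $<_2$-below those of $B$. All start nodes are in $L$, all end nodes are in $R$, and $L$ and $R$ are increasing with $L<_1R$. This gives Constraint~\ref{c:early}. Each bond lies within one of $L_A,L_B,R_A,R_B$, so Constraint~\ref{c:bond} holds as well.
\end{proof}

\subsection{From staircases to permutations}

We now replace the grid by a fixed permutation $\varphi$. Start with points $a_j$ for $-20\le j\le25$ and $c_j$ for $-19\le j\le25$, listed in the two orders as
\begin{align*}
<_1:&\quad a_{-20},\ a_{-19},\ c_{-19},\ a_{-18},\ c_{-18},\ \dots,\ a_{25},\ c_{25},\\
<_2:&\quad c_{-19},\ a_{-20},\ c_{-18},\ a_{-19},\ \dots,\ c_{25},\ a_{24},\ a_{25}.
\end{align*}
This is an increasing oscillation: its inversion graph is the path in which $c_j$ is adjacent to $a_{j-1}$ and $a_j$. To obtain $\varphi$, inflate by $21$ each $a_j$ with $j\le-5$ or $j\ge10$. We call these $a_j$ \emph{doubled}. The permutation $\varphi$ is sum-indecomposable.

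A copy of $\varphi$ determines a $3\times3$ grid. For $j=1,2,3$, column $j$ is the strip $<_1$-between $c_{j-1}$ and $a_j$, and row $j$ is the strip $<_2$-between $a_{j-1}$ and $c_{j+1}$. These strips contain no point of the copy. For a staircase $D$, let $\widehat D$ be the permutation obtained by drawing $D$ in the grid of a copy $F$ of $\varphi$.

\begin{lemma}\label{lem:frame}
For every staircase $D$, the permutation $\widehat D$ avoids $4321$, and $F$ is its only copy of $\varphi$.
\end{lemma}

\begin{proof}
From the two orders one reads off that every inversion involving a point of $D$ is of one of the following kinds:
\begin{itemize}
\item it lies inside some $U_j$;
\item it joins $U_j$ to $T_{j-1}$ or to $T_j$;
\item it joins $U_j$ to $c_j$, or $T_j$ to $a_j$.
\end{itemize}
Call the points of the $a_j$ and the $U_j$ \emph{upper}, and the $c_j$ and the points of the $T_j$ \emph{lower}. The upper points form a direct sum of $321$-avoiding permutations, and the lower points are increasing. So $\widehat D$ avoids $4321$.

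Let $H$ consist of the doubled $a_j$ with $j\le-5$ and the $c_j$ with $j\le-4$. Let $H'$ consist of the doubled $a_j$ and the $c_j$ with $j\ge10$. Let $Z=D\cup\{c_1,c_2,c_3\}$. No inversion joins two of the sets $H,H',Z$. Each of $H$ and $H'$ has $48$ points, has a connected inversion graph, and is a union of copies of $321$. Each also contains a direct sum of eight copies of $321$, obtained by using every second doubled $a_j$.

A copy of $321$ in $\widehat D$ consists of one lower point and two upper points. If the upper points form a doubled $a_j$, the copy lies in $H$ or $H'$. Otherwise they lie in one $U_j$, and the lower point is $c_j$ or lies in $T_{j-1}$ or $T_j$. The copy then lies in $Z$, and is of one of seven kinds. Two copies of the same kind either share the point $c_j$ or are both split by the same grid line, so they do not form a direct sum. Hence $Z$ does not contain a direct sum of eight copies of $321$.

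Let $f\colon F\to\widehat D$ be an embedding. The set $f(H)$ is connected and is a union of copies of $321$, so it lies in one of $H,H',Z$. It cannot lie in $Z$, so it equals $H$ or $H'$. The same holds for $f(H')$. As $f$ preserves the orders, it is the identity on $H$ and on $H'$.

The remaining points of $F$ lie on the path $c_{-4},a_{-4},c_{-3},\dots,a_9,c_{10}$, whose ends are fixed by $f$. Give level $2j$ to $a_j$ and the points of $T_j$, and level $2j-1$ to $c_j$ and the points of $U_j$. The levels in an inversion differ by at most one, and along this path the level rises at every step. Its image has the same ends and the same length, so the level rises at every step of the image too. But an inversion between $F$ and $D$ joins points of equal level. So the image never leaves $F$, and $f(F)=F$.
\end{proof}

Let $\CC_w$ be the class of $4321$-avoiding permutations that contain at most one copy of $\varphi$ and satisfy the following whenever $F$ is such a copy.
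\begin{itemize}
\item Each point outside $F$ lies in one of the five staircase cells of $F$, or precedes all of $F$ in both orders, or follows all of $F$ in both orders.
\item The points in the five cells form a member of $\DD_w$.
\end{itemize}
These conditions forbid configurations of bounded size, so $\CC_w$ has a finite basis, computable from $w$.

Let $\mathcal J=\Av(4321,\varphi)$. This class is closed under direct sums, because $4321$ and $\varphi$ are sum-indecomposable. For the same reason, and by Lemma~\ref{lem:frame},
\begin{equation}\label{eq:shape}
\CC_w=\mathcal J\ \cup\ \{X\oplus\widehat D\oplus Y : X,Y\in\mathcal J,\ D\in\DD_w\},
\end{equation}
where $X$, $Y$ and $D$ may be empty.

\begin{proof}[Proof of Theorem~\ref{thm:4321}]
Suppose $w\notin W$. Every $X\in\mathcal J$ is contained in $X\oplus\widehat\emptyset$, so by \eqref{eq:shape} it suffices to jointly embed $X\oplus\widehat A\oplus Y$ and $X'\oplus\widehat B\oplus Y'$. Lemma~\ref{lem:join} gives $C\in\DD_w$ containing $A$ and $B$. Then $(X\oplus X')\oplus\widehat C\oplus(Y\oplus Y')$ belongs to $\CC_w$ and contains both. So $\CC_w$ has the JEP.

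Suppose $w\in W$. If a member of $\CC_w$ contains $\widehat A$ and $\widehat B$, then their copies of $\varphi$ coincide, and the points in the five cells form a member of $\DD_w$ containing $A$ and $B$. So by Lemma~\ref{lem:fail}, $\CC_w$ has infinitely many pairwise incompatible members.

Thus $\CC_w$ has the JEP if and only if $w\notin W$, and Lemma~\ref{lem:pcp} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:sigma}
If $\sigma$ contains $4321$ or $1234$, then the JEP is $\Pi_1$-complete for finitely based subclasses of $\Av(\sigma)$. In particular this holds for every $\sigma$ of length at least $10$.
\end{corollary}

\begin{proof}
Such a class $\Av(\sigma)$ contains $\Av(4321)$ or its reverse, and reversal preserves the JEP. The last statement follows from the Erd\H{o}s--Szekeres theorem \cite{ES}.
\end{proof}

\section{Varying a single forbidden permutation}\label{sec:one}

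We now prove Theorem~\ref{thm:one}. From the preceding construction we use only Lemma~\ref{lem:pcp}, and the words \emph{node} and \emph{hold} are defined afresh.

\subsection{Definitions and constraints}

Let $\Sigma_0=\Sigma\cup\{\circ\}$, where $g$ and $h$ send the new letter $\circ$ to the empty word. Write $h_1=g$ and $h_2=h$. Enumerate $\Gamma\cup\Sigma_0\cup\{\st,\en\}$ as $\lambda_1,\dots,\lambda_m$, and put $n=6m+14$.

Let $\omega$ be the decreasing oscillation obtained by turning $2,4,1,6,3,8,5,\dots,n,n-3,n-1$ upside down. Its graph of non-inversions is a path. Consequently $\omega$ is simple, it is a union of two decreasing sequences, and each of its points has at most two points to its southwest.

For a copy $F$ of $\omega$, the \emph{cell} $(j,k)$ is the rectangle lying between the $j$th and $(j+1)$st points of $F$ in $<_1$, and between the $k$th and $(k+1)$st in $<_2$. The cell $(n-1,n-1)$ is the \emph{window} of $F$, and its points are the \emph{nodes} of $F$. We call $F$ a \emph{frame} if it has a node. We write $\bx(F)$ for the set of points in the smallest closed axis-parallel rectangle containing $F$.

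A frame $F$ together with any one of its nodes is simple. Indeed, a proper interval with more than one point would have to consist of the node and a single point of $F$. That point would be among both the two rightmost and the two highest points of $F$, and $\omega$ has no such point.

The following notions are relative to a frame.
\begin{itemize}
\item A \emph{$1$-bracket with label $\lambda_t$} is an inversion in the cell $(n-1,n-1-t)$. A \emph{$2$-bracket} is an inversion in the cell $(n-2,n-1)$.
\item The \emph{span} of an $i$-bracket is the open $<_i$-interval between its points. The bracket \emph{holds} the nodes in its span. A node has \emph{label} $\lambda$ if a $1$-bracket with that label holds it.
\item We write $x\to_iy$ if the nodes $x$ and $y$ are held by $i$-brackets with respective spans $(a,b)$ and $(c,d)$ such that $x<_ic<_ib<_iy$.
\item A node $x$ is \emph{pinned} if it has a label other than $\st$; for each $i$ there is $y$ with $y\to_ix$; and either $x$ has label $\en$ or for each $i$ there is $y$ with $x\to_iy$.
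\end{itemize}

Let $\KK$ be the finitely based class defined by the following constraints, of which (K3)--(K7) are imposed relative to every frame.
\begin{enumerate}
\item[(K1)] For every frame $F$, the set $\bx(F)$ is an interval.
\item[(K2)] Of any two distinct frames, one consists of nodes of the other.
\item[(K3)] A node has at most one label.
\item[(K4)] A bracket holding a pinned node holds no other node.
\item[(K5)] No node lies $<_i$-below the span of an $i$-bracket holding a node with label $\st$, or $<_i$-above the span of an $i$-bracket holding a node with label $\en$.
\item[(K6)] Two pinned nodes with labels both in $\Gamma$, or both in $\Sigma_0$, do not form an inversion.
\item[(K7)] Suppose $x_0\to_i\dots\to_ix_j$ are pinned, $x_0$ has label $s\in\Sigma_0$, and $j\le|h_i(s)|+1$. Then the labels of $x_1,\dots,x_j$ spell a prefix of $h_i(s)t$ for some $t\in\Sigma_0\cup\{\en\}$.
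\end{enumerate}

\begin{lemma}\label{lem:inner}
In a member of $\KK$, suppose that a frame $F'$ consists of nodes of a frame $F$. Then $\bx(F')$ consists of nodes of $F$, no point of a bracket of $F$ lies between two of its points in either order, and none of its points is pinned for $F$.
\end{lemma}

\begin{proof}
The window of $F$ is a rectangle, so it contains $\bx(F')$. The brackets of $F$ lie outside the window, so the second assertion follows from (K1). Hence a bracket holding one point of $\bx(F')$ holds them all, and (K4) gives the third.
\end{proof}

\subsection{The canonical models}

Let $z$ be a solution for $w$, and write ${\circ}z=s_1\cdots s_q$. The words
\[
u_1=\st\,w\,s_1g(s_1)\cdots s_qg(s_q)\,\en,\qquad
u_2=\st\,s_1h(s_1)\cdots s_qh(s_q)\,\en
\]
have the same subword of letters from $\Gamma$, and the same subword of other letters. So there is a labelled permutation that reads $u_i$ in the order $<_i$, in which the points labelled from $\Gamma$ are increasing and so are the others.

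Place this permutation in the window of a copy $F$ of $\omega$, and give its points the coordinates $1,2,3,\dots$ in each order. For the node with $<_i$-coordinate $k$, add an $i$-bracket with span $(k-\frac23,k+\frac23)$, using the cell of the node's label when $i=1$. Within each cell, arrange the brackets one after another in the other order, by increasing $k$. Call the result $A_{w,z}$, and call its node labelled $\st$ the \emph{root}.

\begin{lemma}\label{lem:canon2}
The only copy of $\omega$ in $A_{w,z}$ is $F$. Moreover $A_{w,z}\in\KK$, and all its nodes other than the root are pinned.
\end{lemma}

\begin{proof}
The points outside $F$ occupy at most $m+2$ cells, each a union of two increasing sequences. So a copy of $\omega$ uses at most $4(m+2)$ of them. Suppose it uses one, say $x$. All but at most $m+2$ points of $F$ lie southwest of $x$, and the copy has at most two points there. It therefore has at most $4(m+2)+(m+2)+2<n$ points, which is absurd.

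This gives (K1) and (K2). Any bracket other than those we added has a span of the form $(k+\frac13,k+\frac23)$, and holds no node. So each node has just its intended label, and $x\to_iy$ holds exactly when $y$ is the next node after $x$ in $<_i$. The remaining assertions follow from the form of $u_1$ and $u_2$.
\end{proof}

For any $w\in\Gamma^+$, apply the same recipe to the words $\st w{\circ}$ and $\st{\circ}w$ in place of $u_1$ and $u_2$, but keep only the $2$-brackets added for the nodes labelled $\st$ and $\circ$. Call the result $\gamma_w$. Any two of its nodes are separated in $<_1$ by a bracket point, and its root is separated from every other node by a bracket point in each order. If $z$ is a solution for $w$, then $A_{w,z}$ contains a copy of $\gamma_w$ with the same frame and root.

Let $\beta_w$ be obtained from $\gamma_w$ by inflating the root by $12$, and put $\KK_w=\KK\cap\Av(\beta_w)$. A node $p$ of a frame $F$ is a \emph{$w$-root} for $F$ if some copy of $\gamma_w$ has frame $F$ and root $p$.

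\subsection{Reductions}

\begin{lemma}\label{lem:fail2}
If $w\in W$, then $\KK_w$ has infinitely many pairwise incompatible members.
\end{lemma}

\begin{proof}
Each $A_{w,z}$ avoids $\beta_w$, since it has only one frame and only one node with label $\st$. Suppose $E\in\KK_w$ contains $A=A_{w,z}$, with frame $F$. Let $X$ consist of the root of $A$ and the nodes of $F$ in $E\setminus A$.

Let $x\in X\setminus A$. For each $i$, the spans of the $i$-brackets we added to $A$ overlap in succession, so by (K5) one of them holds $x$. By (K4), only the bracket of the root can do so. Thus both coordinates of $x$ lie in $(\frac13,\frac43)$, and $x$ can replace the root in the copy of $\gamma_w$. Since $E$ avoids $\beta_w$, the set $X$ is decreasing.

The nodes of $F$ outside $X$ are pinned, and $\omega$ is not decreasing. So by Lemma~\ref{lem:inner}, no frame of $E$ consists of nodes of $F$. If $E$ also contains $A'=A_{w,z'}$, the same applies to the frame of $A'$, and (K2) shows that the two frames are equal. By (K3), the nodes of this frame without the label $\st$ are exactly the non-root nodes of $A$, and also exactly those of $A'$. So $A$ and $A'$ have equally many nodes. Solutions are arbitrarily long, and the lemma follows.
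\end{proof}

\begin{lemma}\label{lem:hole}
Let $w\notin W$, and let $A\in\KK_w$ be nonempty. Then $A$ has a point $p$ that is a node of every frame, and is neither pinned nor a $w$-root for any frame.
\end{lemma}

\begin{proof}
If there is no frame, any point will do. Otherwise (K2) gives a frame $F_0$ that consists of nodes of every other frame. Let $p$ be a node of $F_0$, and let $F\ne F_0$ be a frame. By Lemma~\ref{lem:inner}, $p$ is a node of $F$ and is not pinned for $F$. If $p$ were a $w$-root for $F$, then by the same lemma every point of $F_0$ could replace $p$ in the copy of $\gamma_w$. As $F_0$ contains $12$, this would give a copy of $\beta_w$.

It remains to find a node of $F_0$ that is neither pinned nor a $w$-root for $F_0$. Suppose there is none, and let $V$ be the set of pinned nodes of $F_0$. By (K3), $V$ is the set of nodes without the label $\st$. By (K4) and (K5), every $w$-root precedes all of $V$ in both orders. Also, if $x\to_iy$, then no member of $V$ lies strictly $<_i$-between $x$ and $y$. Such a member would share a bracket with $x$ or $y$, contrary to (K4).

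The leftmost node is not pinned, so it is a $w$-root. The other nodes in its copy of $\gamma_w$ belong to $V$. By the previous paragraph, the labels of $V$ begin with $w{\circ}$ in the order $<_1$, and with $\circ$ in the order $<_2$.

A member of $V$ with label $\en$ is the last node in both orders, by (K4) and (K5). For any other $x\in V$ and each $i$, there is $y$ with $x\to_iy$. This $y$ is not a $w$-root, since it follows $x$, so it is the next member of $V$ in $<_i$. Thus in each order successive members of $V$ are related by $\to_i$, and the last has label $\en$. By (K7), the labels of $V$ in the two orders spell
\[
w\,s_1g(s_1)\cdots s_qg(s_q)\,\en\qquad\text{and}\qquad s'_1h(s'_1)\cdots s'_{q'}h(s'_{q'})\,\en,
\]
with all $s_j,s'_j\in\Sigma_0$. By (K6), these words have the same subword over $\Sigma_0$ and the same subword over $\Gamma$. Hence $w\,g(s_1\cdots s_q)=h(s_1\cdots s_q)$. Deleting the letters $\circ$ gives a solution for $w$, a contradiction.
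\end{proof}

\begin{lemma}\label{lem:join2}
If $w\notin W$, then $\KK_w$ has the JEP.
\end{lemma}

\begin{proof}
Let $A,B\in\KK_w$ be nonempty, and choose $p\in A$ by Lemma~\ref{lem:hole}. Let $C$ be obtained by inflating $p$ by $B$, and let $\pi\colon C\to A$ collapse $B$ to $p$. Since $C$ contains $A$ and $B$, it suffices to show $C\in\KK_w$.

Let $F$ be a frame of $C$. Together with one of its nodes it forms a simple permutation, which either lies in the interval $B$ or meets it in at most one point. In the first case, $F$ is a frame of $B$ and $\bx(F)\subseteq B$. In the second case, $\pi(F)$ is a frame of $A$. Then $p$ is a node of $\pi(F)$, so $p\notin\pi(F)$. Thus $F$ is disjoint from $B$, it is a frame of $A$, and $B$ lies in its window. This description of the frames gives (K1) and (K2).

For a frame of the first kind, all nodes and brackets lie in $B$. So (K3)--(K7) hold for it, and it is not the frame of a copy of $\beta_w$.

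Let $F$ be of the second kind. It has the same brackets in $C$ as in $A$, and a node $x$ compares with each bracket point as $\pi(x)$ does. So labels, the relations $\to_i$ and being pinned are all preserved and reflected by $\pi$. In particular no point of $B$ is pinned for $F$. It follows that $\pi$ takes any violation of (K3)--(K7) to a violation in $A$.

Finally, suppose $F$ is the frame of a copy of $\beta_w$. The copy meets $B$ only in nodes. Any two of its nodes, except the pair replacing the root, are separated by a bracket point. So the copy meets $B$ in at most one point, or exactly in that pair. In the first case $A$ contains $\beta_w$, and in the second $p$ is a $w$-root for $F$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The class $\KK$ does not depend on $w$, and $\beta_w$ is computable from $w$. By Lemmas \ref{lem:fail2} and \ref{lem:join2}, the class $\KK\cap\Av(\beta_w)$ has the JEP if and only if $w\notin W$. Now apply Lemma~\ref{lem:pcp}.
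\end{proof}

\section{Concluding Remarks}

Together with \cite{Br21}, Theorem~\ref{thm:4321} shows that the JEP is undecidable for $n$-dimensional permutation classes exactly when $n\ge2$, since for $n=1$ every class is a chain.

The theorem also settles the problem for subclasses of $\Av(k\cdots21)$ for every $k$ except $3$, as these classes are chains when $k\le2$. We have not settled $k=3$. Finitely based proper subclasses of $\Av(321)$ have rational generating functions \cite{ABRV}, which suggests that they may be too tame for a reduction like ours.

\begin{question}
Is the JEP decidable for finitely based subclasses of $\Av(321)$?
\end{question}

A class with a single basis element is closed under direct sums or under skew sums, and so has the JEP \cite{Vat}. The constant in Theorem~\ref{thm:one} is very large, and we have not tried to reduce it.

\begin{question}
What is the least $k$ such that the JEP is undecidable for permutation classes with at most $k$ basis elements?
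\end{question}

\begin{thebibliography}{99}

\bibitem{ABRV} M. Albert, R. Brignall, N. Ru\v{s}kuc and V. Vatter. Rationality for subclasses of $321$-avoiding permutations. \emph{European J. Combin.} 78 (2019).

\bibitem{AL} A. Atminas and V. Lozin. Deciding atomicity of subword-closed languages. \emph{Theoret. Comput. Sci.} 1003 (2024), 114595.

\bibitem{BE} M. Bodirsky and M. Elsheikh. Enumeration complexity of permutation classes. arXiv:2610.37940, 2026.

\bibitem{BRS} M. Bodirsky, J. Rydval and A. Schrottenloher. Universal Horn sentences and the joint embedding property. arXiv:2104.11123, 2021.

\bibitem{Br19} S. Braunfeld. The undecidability of joint embedding and joint homomorphism for hereditary graph classes. arXiv:1903.11932, 2019.

\bibitem{Br21} S. Braunfeld. The undecidability of joint embedding for 3-dimensional permutation classes. \emph{Discrete Math. Theor. Comput. Sci.} 22(2) (2021), \#10.

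\bibitem{Car} D. Carter. On the joint embedding property for cographs and trees. arXiv:2409.06127, 2024.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{JK} V. Jel\'inek and J. Kyn\v{c}l. Hardness of permutation pattern matching. arXiv:1608.00529, 2016.

\bibitem{JOP} V. Jel\'inek, M. Opler and J. Pek\'arek. Griddings of permutations and hardness of pattern matching. arXiv:2107.10897, 2021.

\bibitem{Mur} M. M. Murphy. \emph{Restricted permutations, antichains, atomic classes and stack sorting}. PhD thesis, University of St Andrews, 2002.

\bibitem{Post} E. L. Post. Recursive unsolvability of a problem of Thue. \emph{J. Symbolic Logic} 12 (1947), 1--11.

\bibitem{Rus} N. Ru\v{s}kuc. Decidability questions for pattern avoidance classes of permutations. Talk at the Third International Conference on Permutation Patterns, Gainesville, 2005.

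\bibitem{Vat} V. Vatter. Permutation classes. In \emph{Handbook of Enumerative Combinatorics}, CRC Press, 2015, 753--833.

\bibitem{Wat} S. Waton. \emph{On permutation classes defined by token passing networks, gridding matrices and pictures: three flavours of involvement}. PhD thesis, University of St Andrews, 2007.

\end{thebibliography}

\end{document}
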